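# The sharp condensation threshold for the effective energy-enstrophy diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sznitman and Widmayer constructed a stationary diffusion in a planar cone that describes the enstrophy and the energy of a stirred $N$-dimensional Galerkin-Navier-Stokes type system in the inviscid limit. They gave a sufficient condition for it to condense. We determine the amount of condensation. The share of the expected enstrophy lying outside the two lowest modes equals $\min(\theta,1)$, for an explicit parameter $\theta$, up to a factor $1-O(1/\log N)$. The error is uniform over all forcings and all spectra with a given first gap, and its order cannot be improved. We also find the optimal constant in the condensation bound for every $N$, together with a nonlinear refinement. For linearly growing spectra the refinement is asymptotically exact on both sides of $\theta=1$, and the share of the energy in the lowest modes jumps from $1$ to $0$ at that value.

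## 0. Introduction

Weakly viscous two-dimensional flows under random forcing are expected to accumulate at the largest scales. Little of this has been proved for their stationary distributions; see Chapter 5 of [6]. Sznitman and Widmayer [7] recently introduced a model in which the question can be studied. It is a stationary diffusion $W_t=(U_t,V_t)$ whose components stand for twice the enstrophy and twice the energy. They showed in [8] that it is the inviscid limit of a Galerkin-Navier-Stokes type system with Brownian forcing and random stirring. Their condensation bound appears to be the only earlier estimate of its kind for this diffusion, and it is one-sided.

In this article we obtain matching upper and lower bounds over the whole range of forcings, and we locate the threshold at which condensation stops.

We now state the results, leaving the precise set-up to Section 1. The model involves eigenvalues $1=\lambda_1=\lambda_2<\lambda_3=\lambda_4<\dots<\lambda_{N-1}=\lambda_N$ and forcing strengths $a(1+\delta_\ell)$. It also involves functions $q_\ell(u,v)$, which give the part of $u$ carried by the mode $\ell$. Let $\widetilde E$ be the stationary expectation, and put
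$$B_0=a\sum_\ell(1+\delta_\ell)=2\widetilde E[U_0],\qquad B_1=a\sum_\ell\lambda_\ell(1+\delta_\ell).$$
The main result of [7], Theorem 5.1, is a slightly stronger form of
$$2\widetilde E[U_0-V_0]\le \frac{B_1-B_0}{\lambda_{\ell_0}-1}+\frac{\lambda_3}{\lambda_3-1}\,\frac{\ell_0}{N-\ell_0}\,B_0,\qquad 3\le \ell_0<N. \tag{0.1}$$

Our bounds are expressed through
$$\bar\lambda=\frac1{N-2}\sum_{\ell\ge3}\lambda_\ell,\qquad \varrho=\frac1{N-2}\sum_{\ell\ge3}\frac{\lambda_\ell}{\lambda_\ell-1},\qquad \theta=\frac{\varrho\,(B_1-B_0)}{\bar\lambda\,B_0},\qquad \varepsilon=\frac{2\lambda_3}{(N-2)\,\varrho\,(\lambda_3-1)}. \tag{0.2}$$
The main result is Theorem 4.1. There is an absolute constant $K$ such that, **for every $N$, every spectrum and every forcing**,
$$\Big(1-\frac K{\log(1/\varepsilon)}\Big)\min(\theta,1)\ \le\ \frac{\widetilde E\big[\sum_{\ell\ge3}q_\ell(W_0)\big]}{\widetilde E[U_0]}\ \le\ \min(\theta,1). \tag{0.3}$$
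Since $\varrho>1$, the parameter $\varepsilon$ is $O(1/N)$ as soon as $\lambda_3$ stays away from $1$. The condensate fraction is therefore asymptotically $(1-\theta)_+$. The logarithmic order of the error is optimal (Proposition 4.2), and the dependence on $\lambda_3$ cannot be dropped (Remark 4.3).

For the quantity in (0.1) we obtain
$$\Big(1-\frac K{\log(1/\varepsilon)}\Big)\min\Big\{\frac{B_1-B_0}{\bar\lambda},\frac{B_0}{\varrho}\Big\}\ \le\ 2\widetilde E[U_0-V_0]\ \le\ \min\Big\{\frac{B_1-B_0}{\bar\lambda},B_0\Big\}. \tag{0.4}$$
The upper bound implies Theorem 5.1 of [7] (Remark 3.3). Its constant $1/\bar\lambda$ is optimal for each individual spectrum (Proposition 3.2).

For truncations of a fixed sequence $\lambda_\ell\to\infty$ one has $\varrho\to1$, so the two sides of (0.4) are asymptotically equivalent, uniformly in the forcing. In that setting $\widetilde E[V_0]/\widetilde E[U_0]\to1$ *if and only if* $B_1/B_0=o(\bar\lambda)$.

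The upper bounds have a nonlinear refinement. The drift of the diffusion has a unique zero $w_*=(B_0/2,v_*)$. Theorem 3.1 shows that the expected enstrophy spectrum dominates the spectrum at $w_*$ in the convex order. In particular,
$$\widetilde E[V_0]\ge v_*. \tag{0.5}$$
Suppose now that $\lambda_\ell/\ell$ has a positive limit, as Weyl's law dictates in dimension two. The threshold $\theta=1$ then corresponds to $B_1/B_0\sim\lambda_N/2$. Theorem 5.1 below shows that, for fixed $\tau>0$ and $|\theta-1|\ge\tau$,
$$\frac{\widetilde E[V_0]}{v_*}\to1,\qquad \frac{\widetilde E[(q_1+q_2)(W_0)]}{\widetilde E[V_0]}=\begin{cases}1-O(\log N/N),&\theta\le1-\tau,\\ O(1/N),&\theta\ge1+\tau.\end{cases} \tag{0.6}$$
We do not determine the size of $\widetilde E[V_0]$ at the threshold. Nor do we claim that (0.5) is asymptotically exact for arbitrary spectra when $\theta>1$.

The statements about $\widetilde E[U_0]$ and $\widetilde E[V_0]$ carry over to the inviscid limit of [8]. Indeed, Theorem 5.1 of [8] gives convergence in law, and the mean of the enstrophy does not depend on the viscosity, which gives uniform integrability.

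The linear upper bounds in (0.3) and (0.4) follow quickly from the monotonicity theorem of [7] and Chebyshev's sum inequality. The work lies in the converse bounds and in the refinement. The stationary law is not explicit, and the energy keeps macroscopic fluctuations when the lowest modes are strongly forced. We use two tools.

* The first is a total positivity property of the $q_\ell$, which makes several coefficients of the diffusion convex. It is in the tradition of the theory of B-splines [3] and uses the standard methods of [4].
* The second is a family of test functions built on a broken line in the cone. Their logarithmic cut-offs resemble those of Yamada and Watanabe [10].

The results have well-known counterparts at equilibrium. Condensation in the energy-enstrophy ensembles goes back to Kraichnan [5]; see also [1]. The microcanonical spectrum of a strongly condensed state was computed in [9]. A linear law for the condensate fraction is familiar for Rayleigh-Jeans distributions [2]. Here such a law is proved for a stationary state that is in general not a Gibbs measure.

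Section 1 fixes the notation. Section 2 develops the convexity properties of the $q_\ell$. Section 3 proves the upper bounds and Section 4 the converse bound. Section 5 treats linearly growing spectra. Appendix A proves total positivity, and Appendix B proves a lemma used in Section 5.

## 1. The set-up

In this section we recall the model and the facts that we take from [7].

Let $N=2n$ with $n\ge4$, and $\lambda_{2i-1}=\lambda_{2i}=\mu_i$, where $1=\mu_1<\dots<\mu_n$. Let $a>0$ and $\delta_{2i-1}=\delta_{2i}\in(-1,0]$. We call $(\mu_i)$ the *spectrum* and the positive numbers $a_i=a(1+\delta_{2i})$ the *forcing*. The state space is the interior of the cone $C=\{w=(u,v):0\le v\le u\le\mu_nv\}$.

It is convenient to use $p_i=(q_{2i-1}+q_{2i})/\mu_i$ and the vectors $e_i=(\mu_i,1)$. By Appendix B of [7], the $p_i$ are continuous and homogeneous of degree $1$ on $C$, and positive in its interior. For interior $w$, the vector $(p_i(w))_{i\le n}$ is the barycenter of the polytope
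$$\mathbb S_w=\Big\{s\in\mathbb R_+^n:\sum_is_ie_i=w\Big\}. \tag{1.1}$$
In particular $u=\sum\mu_ip_i$ and $v=\sum p_i$.

The generator (3.6) of [7] equals $2\mathcal L$, where
$$\mathcal L=\sum_{i=1}^n\big\{a_ip_i\,\partial_i^2+(a_i-\mu_ip_i)\,\partial_i\big\},\qquad \partial_i=\mu_i\partial_u+\partial_v. \tag{1.2}$$
By Theorems 3.2 and 4.1 and Proposition 4.3 of [7], the diffusion stays in the interior of $C$ and has a unique stationary law $\pi$. This law is absolutely continuous and integrates $e^{v/2a}$. We write $\langle\cdot\rangle$ for the $\pi$-expectation.

Set $m=n-1$ and
$$\nu_i=\mu_i-1,\qquad c_i=\frac1{\nu_i}\ \ (i\ge2),\qquad \omega_i=1-c_n\nu_i\in[0,1],\qquad \bar c=\frac1m\sum_{i\ge2}c_i,$$
$$A=\sum_ia_i=\frac{B_0}2,\qquad D=\sum_i\nu_ia_i=\frac{B_1-B_0}2 .$$
In this notation
$$\varrho=1+\bar c,\qquad \theta=\frac{\varrho D}{\bar\lambda A},\qquad \varepsilon=\frac{1+c_2}{m\varrho}\in\Big[\frac1m,1\Big).$$

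We use the following functions on $C$:
$$f=u-v=\sum_i\nu_ip_i,\qquad G=v-c_nf=\sum_i\omega_ip_i,\qquad h=\sum_i\mu_i\nu_ip_i,$$
$$\Xi=u-p_1=\sum_{\ell\ge3}q_\ell,\qquad Q=u-c_nh=\sum_i\omega_i\mu_ip_i .$$
In the linear coordinates $f,G$, the cone $C$ is the positive quadrant. We write $[f,G]$ for the point with these coordinates. Since $\partial_if=\nu_i$ and $\partial_iG=\omega_i$,
$$\mathcal Lv=A-u,\qquad \mathcal Lf=D-h,\qquad \mathcal LG=A-c_nD-Q. \tag{1.3}$$
The chain rule reads
$$\mathcal L\,\Theta(J)=\Theta'(J)\,\mathcal LJ+\Theta''(J)\,\mathcal N(J),\qquad\text{where }\ \mathcal N(J)=\sum_ia_ip_i(\partial_iJ)^2. \tag{1.4}$$

**Lemma 1.1.** *Let $\psi$ have a locally Lipschitz gradient in the interior of $C$. Assume that $\psi$, $\nabla\psi$ and the almost everywhere defined function $\mathcal L\psi$ are bounded by a polynomial. Then $\langle\mathcal L\psi\rangle=0$.*

*Proof.* On compact subsets of the interior, mollifications of $\psi$ converge in $C^1$, and their second derivatives converge boundedly and almost everywhere. As $\pi$ is absolutely continuous, Itô's formula passes to the limit. Under the stationary law, $\psi(W_t)-\psi(W_0)-2\int_0^t\mathcal L\psi(W_s)\,ds$ is thus a local martingale with bracket $4\int_0^t\mathcal N(\psi)(W_s)\,ds$. The bracket is integrable, so this is a martingale, and we take expectations. ∎

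Applied to $v$ and $f$, the lemma gives back the balance relations of [7]:
$$\langle u\rangle=A,\qquad\langle h\rangle=D. \tag{1.5}$$

## 2. Convexity properties of the functions $q_\ell$

This section contains the estimates that do not involve the dynamics. They rest on the following theorem, proved in Appendix A.

**Theorem 2.1** (Total positivity). *If $i_1<\dots<i_k$ and $1\le r_1<\dots<r_k\le\mu_n$, then*
$$\det\big(p_{i_\alpha}(r_\beta,1)\big)_{\alpha,\beta\le k}\ge0 .$$

**Corollary 2.2.** *Let $\phi$ be a convex function on $[1,\mu_n]$.*

(a) *The function $\sum_i\phi(\mu_i)p_i$ is convex on $C$.*

(b) *The ratio $h/u$ is a continuous increasing bijective function of $u/v$, from $[1,\mu_n]$ onto $[0,\nu_n]$. Moreover, $u^{-1}\sum_i\phi(\mu_i)\mu_ip_i$ is a convex function of $h/u$.*

*Proof.* Put $\Phi(r)=\sum\phi(\mu_i)p_i(r,1)$. We have $\sum p_i(r,1)=1$ and $\sum\mu_ip_i(r,1)=r$. For $r_1<r_2<r_3$, the Cauchy-Binet formula gives
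$$\det\big(1,r_\beta,\Phi(r_\beta)\big)_{\beta\le3}=\sum_{i_1<i_2<i_3}\det\big(1,\mu_{i_\alpha},\phi(\mu_{i_\alpha})\big)_{\alpha\le3}\ \det\big(p_{i_\alpha}(r_\beta,1)\big)\ \ge0 .$$
Hence $\Phi$ is convex, and so is $v\,\Phi(u/v)$. This is (a).

By (a), the function $v\mapsto h(1,v)$ is convex on $[1/\mu_n,1]$. It is non-negative and vanishes only at $v=1$, so it is strictly decreasing. Its value at $1/\mu_n$ is $\nu_n$. Finally, the weights $\mu_ip_i/u$ also have non-negative minors. They sum to $1$, and they give $\nu_i$ the mean $h/u$. The same determinant identity proves (b). ∎

The functions $h$, $p_1$ and $p_n$ are therefore convex. Being homogeneous, they are subadditive. The functions $\Xi$, $Q$ and $Q-p_1$ are concave, homogeneous and non-negative, hence superadditive. In particular,
$$\Xi\ \text{ and }\ Q-p_1\ \text{ are non-decreasing in each of the coordinates } f,\,G. \tag{2.1}$$

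We also have, for any $w=[f,G]$, any $0\le\hat f\le f$ and any $k>0$,
$$p_1(w)\le(G-k\hat f)_++\hat f\,p_1[1,k]. \tag{2.2}$$
To see this, set $x=\min(\hat f,G/k)$ and write $w=x[1,k]+[f-x,0]+[0,G-kx]$. Then use subadditivity and the inequality $p_1\le G$.

**Lemma 2.3.** *On $C$,*
$$\nu_ip_i\ \text{ is non-decreasing in } i,\qquad \omega_ip_i\le p_1\ \text{ for all } i, \tag{2.3}$$
$$h\ge\bar\lambda f,\qquad\Xi\le\varrho f. \tag{2.4}$$

*Proof.* The first part of (2.3) is Theorem 2.3 of [7].

For the second part, let $\mu_{n-1}<r<\mu_n$. The map $s\mapsto(\omega_is_i)_{i<n}$ sends $\mathbb S_{(r,1)}$ onto the whole simplex of non-negative vectors with sum $G$. So $\omega_ip_i=p_1$ for $i<n$ and such $r$. By Theorem 2.1 with $k=2$, the ratio $p_i/p_1$ is non-decreasing in $r$, and the claim follows.

Finally, $h=\sum_{i\ge2}\mu_i\,\nu_ip_i$ and $\Xi=\sum_{i\ge2}(1+c_i)\,\nu_ip_i$. Chebyshev's sum inequality gives (2.4). ∎

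The next lemma shows that (2.4) is nearly an equality on a large sector. Define
$$\kappa=\bar c-c_n\in(0,\varrho),\qquad\gamma=\varrho-c_n\bar\lambda=\frac1m\sum_{i\ge2}\omega_i(1+c_i)\in[0,\varrho].$$
By the Cauchy-Schwarz inequality, $\bar c(\bar\lambda-1)\ge1$. This is equivalent to
$$\kappa\bar\lambda\ge\gamma. \tag{2.5}$$

**Lemma 2.4.** *Let $\sigma=\varepsilon^{1/3}$, and assume that $\sigma\le1/2$. On the sector $L=\{G\ge(\kappa+\sigma\varrho)f\}$,*
$$\nu_ip_i\le(1+2\sigma)\frac fm,\qquad\Xi\ge(1-\sigma)\varrho f,\qquad Q-p_1\ge(\gamma-\sigma\varrho)f. \tag{2.6}$$
*Moreover, for any $w=[f,G]\in C$ and $0\le\hat f\le f$,*
$$p_1(w)\le(G-\kappa\hat f)_++2\sigma\varrho\hat f. \tag{2.7}$$

*Proof.* We may assume that $f>0$. Let $(\xi_i)_{2\le i\le n}$ be uniform on the standard simplex, and let $Y=\sum c_i\xi_i$. The substitution $\nu_is_i=f\xi_i$ in (1.1) gives $s_1=v-fY$. Hence
$$\nu_ip_i=f\,E[\xi_i\mid Y\le v/f],\qquad i\ge2. \tag{2.8}$$

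If $0\le k_i\le1+c_i$ and $\bar k$ is the average of the $k_i$, then
$$\operatorname{Var}\Big(\sum k_i\xi_i\Big)=\frac{\sum(k_i-\bar k)^2}{m(m+1)}\le\frac{(1+c_2)\,m\varrho}{m^2}=\sigma^3\varrho^2 .$$
On $L$ we have $v/f\ge\bar c+\sigma\varrho$, so $P[Y>v/f]\le\sigma$. This gives the first inequality of (2.6). By the Cauchy-Schwarz inequality it also gives
$$E\Big[\sum k_i\xi_i\,\Big|\,Y\le v/f\Big]\ge\bar k-(2\sigma^3)^{1/2}\varrho\ge\bar k-\sigma\varrho .$$
The choices $k_i=1+c_i$ and $k_i=\omega_i(1+c_i)$ yield the other two inequalities.

At the point $[1,\kappa+\sigma\varrho]$ we have $u=(1+\sigma)\varrho$, so $p_1=u-\Xi\le2\sigma\varrho$ there. Now (2.7) follows from (2.2). ∎

## 3. The optimal condensation bound

In this section we prove the upper bounds and show that the constant $1/\bar\lambda$ cannot be lowered.

Since $0<D<\nu_nA$, Corollary 2.2 (b) gives a unique point $w_*=(A,v_*)$ of $C$ with $h(w_*)=D$. By (1.3), it is the unique zero of the drift.

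**Theorem 3.1** (Condensation bound). *For every convex function $\phi$ on $[1,\mu_n]$,*
$$\sum_i\phi(\mu_i)\,\mu_i\langle p_i\rangle\ \ge\ \sum_i\phi(\mu_i)\,\mu_i\,p_i(w_*). \tag{3.1}$$
*In particular,*
$$\langle v\rangle\ge v_*\ge A-D/\bar\lambda,\qquad\langle p_1\rangle\ge p_1(w_*)\ge(1-\theta)_+A. \tag{3.2}$$

*Proof.* By (1.5), $A^{-1}u\,d\pi$ is a probability measure, and under it $h/u$ has mean $D/A$. Jensen's inequality and Corollary 2.2 (b) give (3.1).

Taking $\phi(x)=1/x$ and $\phi(x)=(\mu_2-x)_+$ gives $\langle v\rangle\ge v_*$ and $\langle p_1\rangle\ge p_1(w_*)$. By (2.4), $f(w_*)\le D/\bar\lambda$ and $\Xi(w_*)\le\theta A$. This completes the proof of (3.2). ∎

The point mass at $w_*$ satisfies (1.5). So (3.1) is the strongest inequality that the two balance relations can yield.

**Proposition 3.2.** *Fix $n$ and the spectrum. Then $\bar\lambda\langle f\rangle/D\to1$ as $D/A\to0$.*

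*Proof.* Write $F=D/\bar\lambda$, so that $\langle f\rangle\le F$. By (2.8), $h=\bar\lambda f$ when $v\ge c_2f$. Also $h\le\mu_nf$ everywhere. Therefore
$$0\le D-\bar\lambda\langle f\rangle\le\mu_n\,\langle f^2\rangle^{1/2}\,\pi(v<c_2f)^{1/2}.$$
From $\nu_ip_i\le f$ and (2.4) we get $\mathcal Lf^2\le4Df-2\bar\lambda f^2$. Hence $\langle f^2\rangle\le2F^2$.

For $b>0$, the bound $\sum a_ip_i\le Av$ gives
$$\mathcal L\log(v+b)\ge\frac{Ab}{(v+b)^2}-1-\frac fb .$$
Lemma 1.1 then yields $\pi(v\le b)\le4(b+F)/A$. Moreover $\pi(c_2f>b)\le c_2F/b$. With $b=\sqrt{AF}$ we find that $\pi(v<c_2f)\to0$, and the claim follows. ∎

**Remark 3.3.** Let $\ell_0\in\{2i_0-1,2i_0\}$ with $i_0\ge2$, and put $x=(i_0-2)/(n-1)$. Then $\bar\lambda\ge(1-x)\lambda_{\ell_0}$. Bounding a minimum by a convex combination gives
$$\min\Big\{\frac{B_1-B_0}{\bar\lambda},B_0\Big\}\le\frac{B_1-B_0}{\lambda_{\ell_0}}+xB_0 .$$
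Since $x\le\sum_{k=1}^{i_0-2}(n-k)^{-1}$, this implies Theorem 5.1 of [7] in its stronger form.

For a linearly growing spectrum and fixed $B_1/B_0>1$, optimizing (0.1) gives the order $N^{-1/2}B_0$. By (0.4), the true order is $N^{-1}B_0$. An upper bound of the latter order, with a worse constant, can also be extracted from (5.3) and (5.4) of [7] by absorbing the error term.

## 4. The converse bound

We now prove the main result, and then show that its error term has the right order. In this section $K$ denotes absolute constants, which may change from line to line.

**Theorem 4.1** (Condensate fraction). *For all $n\ge4$, all spectra and all forcings,*
$$\Big(1-\frac K{\log(1/\varepsilon)}\Big)\min(\theta,1)\,A\ \le\ \langle\Xi\rangle\ \le\ \min(\theta,1)\,A. \tag{4.1}$$
*When $\theta\le1/2$, the term $K/\log(1/\varepsilon)$ can be replaced by $K\varepsilon^{1/48}$.*

This is (0.3). Together with (3.2) and $\Xi\le\varrho f$, it gives (0.4).

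We need two cut-off functions. Given $f_0>0$ and $\sigma\in(0,1)$, set
$$\hat f=\min(f,f_0),\qquad z=1-\hat f/f_0 .$$
Let $\zeta=\zeta(f)$ vanish at $0$, with $\zeta'=1$ on $[0,(1-\sigma)f_0]$, $\zeta'=0$ on $[f_0,\infty)$, and $\zeta'$ affine in between. Then
$$(1-\sigma/2)\hat f\le\zeta\le\hat f,\qquad\zeta'z\ge z-\sigma,\qquad0\le-\zeta''\le\frac1{\sigma f_0}. \tag{4.2}$$

Given $s\in[0,1]$ and $0<b\le A$, set
$$e=e(s,b)=\frac s{(1+A/b)^s-1},\qquad e(0,b)=\frac1{\log(1+A/b)} .$$
Let $\chi=\chi_{s,b}$ equal $0$ on $(-\infty,0]$ and $1$ on $[A,\infty)$. In between, define it by
$$1-\chi(j)=e\int_{x}^1t^{-s-1}\,dt,\qquad x=\frac{j+b}{A+b}.$$
This function is Lipschitz and non-decreasing. On $(0,A)$ it satisfies $(j+b)\chi'=s(1-\chi)+e$. The integral is at most $1/x$, and $e\le e(0,b)<2$. Consequently, for almost every real $j$,
$$(j_++b)\chi'\le s(1-\chi)+e,\qquad(j_++b)(1-\chi)\le2Ae,\qquad\chi'\le3/b. \tag{4.3}$$

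*Proof of Theorem 4.1.* The upper bound is contained in (3.2). For the lower bound we may assume that $\sigma=\varepsilon^{1/3}$ is below a small absolute constant, since otherwise the claim is trivial for large $K$. Define
$$u_0=\min(\theta,1)A,\qquad f_0=u_0/\varrho,\qquad d=A-u_0,\qquad\eta=\sigma u_0,\qquad M=\kappa D .$$
Then $D\ge\bar\lambda f_0$, so $M\ge\gamma f_0$ by (2.5). Both $\kappa f_0$ and $\gamma f_0$ are at most $u_0$. We must bound
$$\Delta=u_0-\langle\Xi\rangle=\langle p_1\rangle-d\ \ge0 .$$

**Step 1: the barrier.** Let
$$J=G-\kappa\zeta(f)-2\eta .$$
Up to smoothing and a small shift, its zero set follows the ray $v=\bar cf$ until $f=f_0$, and then runs parallel to the edge $G=0$. By (2.7) and (4.2),
$$p_1\le J_++4\eta\quad\text{on } C. \tag{4.4}$$

For the rest of this step, assume that $J\ge0$. Then $G\ge\kappa\hat f+\eta$, so
$$[\hat f,G]\in L. \tag{4.5}$$
By (2.1) and (2.6), $Q-p_1\ge\gamma\hat f-\eta$. Also $A-c_nD\le A-c_n\bar\lambda f_0=d+\gamma f_0$. Thus (1.3) gives
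$$\mathcal LG\le d-p_1+\gamma f_0z+\eta. \tag{4.6}$$

If $f\le f_0$, the point $w$ itself lies in $L$. Using (2.6), $\bar\lambda\le D/f_0$ and $1/m\le\sigma^3$, we find
$$D-h\ge D-(1+2\sigma)D\frac f{f_0}\ge D(z-2\sigma),\qquad\sum_ia_i\nu_i^2p_i\le2\sigma^3Df_0. \tag{4.7}$$
If $f>f_0$, then $\zeta'$, $\zeta''$ and $z$ all vanish. In both cases (4.2) yields
$$\kappa\,\mathcal L\zeta=\kappa\zeta'(D-h)+\kappa\zeta''\sum_ia_i\nu_i^2p_i\ \ge\ M(z-4\sigma).$$
With (4.6), this gives
$$\mathcal LJ\le d-p_1-(M-\gamma f_0)z+\eta+4\sigma M. \tag{4.8}$$

Next, $\partial_iJ=\omega_i-\kappa\zeta'\nu_i$ is a difference of two non-negative terms, so its square is at most the sum of their squares. By (2.3) and (4.7),
$$\mathcal N(J)\le Ap_1+2\sigma^3Mu_0. \tag{4.9}$$

**Step 2: the basic inequality.** Take $\chi=\chi_{s,4\eta}$ and $e=e(s,4\eta)$. By (4.3), (4.4) and (4.9),
$$\chi'(J)\,\mathcal N(J)\le sA\big(1-\chi(J)\big)+Ae+\sigma M,\qquad\big(1-\chi(J)\big)p_1\le2Ae .$$
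Apply Lemma 1.1 to $\Theta(J)$, where $\Theta'=\chi$. With (1.4) and (4.8), we obtain
$$\Delta+(M-\gamma f_0)\,\langle\chi(J)z\rangle\ \le\ (sA-d)\,\langle1-\chi(J)\rangle+3Ae+\eta+5\sigma M. \tag{4.10}$$

**Step 3: the case $M\le\sigma^{-1/2}u_0$.** Choose $s=d/A$. Then (4.10) gives
$$\Delta\le3Ae+6\sqrt\sigma\,u_0 .$$
If $\theta>1/2$, then $A\le2u_0$ and $e\le1/\log(1/4\sigma)$. So $\Delta\le Ku_0/\log(1/\sigma)$.

If $\theta\le1/2$, then $s=1-\theta\ge1/2$ and $4\eta/A=4\sigma\theta$. Since $\theta^{-\theta}\le2$,
$$e\le2(4\sigma\theta)^{1-\theta}\le8\sqrt\sigma\,\theta .$$
So $\Delta\le K\sqrt\sigma\,u_0$. The theorem follows in this case.

**Step 4: the case $M>\sigma^{-1/2}u_0$.** The error $5\sigma M$ in (4.10) may now be large, but so is the coefficient of $z$.

Choose $s=1$ in (4.10). Then $Ae=4\eta$, $sA-d=u_0$ and $M-\gamma f_0\ge M/2$. Also $\chi(j)\ge j/(j+4\eta)\ge1/5$ for $j\ge\eta$. Dividing by $M$, we get
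$$\langle\hat z\rangle\le K\sqrt\sigma,\qquad\text{where }\ \hat z=z\,1\{J\ge\eta\}. \tag{4.11}$$

This allows us to replace the barrier by a straight line. Let
$$H=G-\kappa f_0-3\eta,\qquad b=\sigma^{1/4}u_0\ge6\eta .$$
By (4.2), $\eta\le J-H\le2\eta+u_0z$. Treating the cases $J<\eta$ and $J\ge\eta$ separately in (4.4), we find
$$p_1\le H_++b+u_0\hat z\quad\text{on } C. \tag{4.12}$$
On $\{H\ge0\}$ we have $J\ge\eta$, so $z=\hat z$ there. By (4.6) and (2.3), on this set
$$\mathcal LH\le d-p_1+u_0\hat z+\eta,\qquad\mathcal N(H)\le Ap_1 .$$

Now take $\chi=\chi_{s,b}$ and $e=e(s,b)$. By (4.3) and (4.12),
$$\chi'(H)\,\mathcal N(H)\le sA\big(1-\chi(H)\big)+Ae+3A\sigma^{-1/4}\hat z,\qquad\big(1-\chi(H)\big)p_1\le2Ae+u_0\hat z .$$
Apply Lemma 1.1 to $\Theta(H)$, where $\Theta'=\chi$. With (4.11), this gives
$$\Delta+(d-sA)\,\langle1-\chi(H)\rangle\le3Ae+KA\sigma^{1/4}. \tag{4.13}$$

If $\theta>1/2$, choose $s=0$. Then $e\le4/\log(1/\sigma)$ and $A\le2u_0$, so $\Delta\le Ku_0/\log(1/\sigma)$.

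If $\theta\le1/2$, choose $s=1/4$. Then $d-sA\ge A/4$ and $e\le K\sigma^{1/16}$. Since $\Delta\ge0$, (4.13) yields $\pi(H\le0)\le K\sigma^{1/16}$. On $\{H>0\}$, (2.1), (4.5) and (2.6) give
$$\Xi\ge(1-\sigma)\varrho\hat f=(1-\sigma)u_0(1-\hat z).$$
With (4.11), we conclude that $\langle\Xi\rangle\ge(1-K\sigma^{1/16})u_0$. As $\sigma^{1/16}=\varepsilon^{1/48}$, the proof is complete. ∎

**Proposition 4.2** (Optimality of the error). *There are $c>0$ and, for each large $n$, a spectrum and a forcing such that*
$$\lambda_3\ge2,\qquad\varepsilon\sim1/n,\qquad\theta=1+O(1/n),\qquad\langle\Xi\rangle\le(1-c/\log n)\,A .$$

*Proof.* Take $\mu_n=3$ and $a_1=a_n=1$. For $1<i<n$, take increasing $\mu_i\in[2,2+n^{-2}]$ and $a_i=n^{-2}$. Each of $A$, $D$, $\bar\lambda$, $\varrho$ equals $2+O(1/n)$. This gives the claims on $\varepsilon$ and $\theta$.

Let $P=p_1+p_n$ and $X=2v-u$. By (2.3), $\omega_ip_i\le p_1$ and $(1-\omega_i)p_i\le p_n$. Hence $P\ge\max_ip_i\ge v/n$. It follows that
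$$|X|\le2P,\qquad\mathcal N(X)\ge P,\qquad\mathcal LX=3p_n-p_1+O\big((1+v)/n^2\big). \tag{4.14}$$

Next, $\mathcal Lv^2\le4Av-2v^2$ gives $\langle v^2\rangle\le2A\langle v\rangle$. Also $\langle v\rangle\ge A/3\ge2/3$. The Paley-Zygmund inequality yields $\pi(v\ge1/3)\ge1/24$. On $\{v\ge1/3\}$ we have $|X|+1/n\le5P$.

Apply Lemma 1.1 to $\Theta(X)$, where $\Theta'(x)=\operatorname{sgn}(x)\log(1+n\min(|x|,1))$. Since $\pi(|X|\ge1)\le2\langle P\rangle$, we get
$$\frac15\Big(\frac1{24}-2\langle P\rangle\Big)\le\Big\langle\frac{P\,1\{|X|<1\}}{|X|+1/n}\Big\rangle\le\log(1+n)\,\big(3\langle P\rangle+O(n^{-2})\big).$$
Thus $\langle P\rangle$ is at least a positive constant divided by $\log n$. By (4.14) and $\langle\mathcal LX\rangle=0$, we have $\langle p_1\rangle=\frac34\langle P\rangle+O(n^{-2})$. The claim follows. ∎

**Remark 4.3.** One cannot replace $\varepsilon$ by $1/N$ in (4.1). For any $n$, fix $\mu_3,\dots,\mu_n$ and a forcing with $D\le\nu_3A/2$, and let $\mu_2\downarrow1$. Then $\theta\to\infty$. On the other hand, (1.5) gives $\sum_{i\ge3}\mu_i\langle p_i\rangle\le D/\nu_3\le A/2$, and (2.3) gives $p_2\le p_1/\omega_2$. Hence $\liminf\langle p_1\rangle\ge A/4$.

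## 5. Spectra with linear growth

Above the threshold, Theorem 4.1 says that the lowest modes carry little enstrophy. It does not exclude that they carry most of the energy. In this section we rule this out for linearly growing spectra, and we find the expected energy to leading order.

Fix an increasing sequence $(\mu_i)_{i\ge1}$ with $\mu_1=1$ such that $\mu_i/i$ has a finite positive limit. Then, as $n\to\infty$,
$$\bar\lambda\sim\mu_n/2,\qquad\bar c=O(\log n/n),\qquad\varepsilon=O(1/n),\qquad\max_{i\le n}|1-\omega_i-i/n|\to0. \tag{5.1}$$

**Theorem 5.1.** *Fix $\tau\in(0,1)$. As $n\to\infty$, uniformly over forcings with $|\theta-1|\ge\tau$, one has $\langle v\rangle/v_*\to1$ and*
$$\frac{\langle p_1\rangle}{\langle v\rangle}=\begin{cases}1-O(\log n/n)&\text{if }\theta\le1-\tau,\\ O(1/n)&\text{if }\theta\ge1+\tau.\end{cases}$$

We use the following lemma, proved in Appendix B. Write $\rho=c_nf/v=c_nf/(G+c_nf)\in[0,1]$.

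**Lemma 5.2.** *For each $\tau\in(0,1/2)$ there are $K,\rho_0>0$ such that, for large $n$:*

(i) *$\max_ip_i\le Kv/n$ whenever $\tau\le\rho\le1-\tau$;*

(ii) *$h\le(1+\tau)\bar\lambda f$ whenever $\rho\le\rho_0$.*

*Proof of Theorem 5.1.* Multiplying the forcing by a constant multiplies $W$ and $w_*$ by that constant. We may therefore take $A=1$.

Suppose first that $\theta\le1-\tau$. By (3.2), $v_*\ge1-D/\bar\lambda\ge\tau$. By (0.4), $\langle v\rangle\le1-D/\bar\lambda+o(1)$. Hence $\langle v\rangle/v_*\to1$. By (2.4), $v-p_1=\Xi-f\le\bar cf$, which gives the estimate on $\langle p_1\rangle$.

From now on $\theta\ge1+\tau$ and $n$ is large, so that $(1+\tau/2)\bar\lambda\le D\le\nu_n$.

**Step 1: the corner of the barrier.** By Lemma 5.2 (ii), there is $T\ge1$, independent of $n$, such that $h(1,v)\le(1+\tau/4)\bar\lambda$ for $T/\mu_n\le v\le1$. In particular $1\le\mu_nv_*\le T$.

Fix $t\in(0,1]$. Below, $K$ may depend on $t$, $\tau$ and the sequence $(\mu_i)$. Set
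$$v_0=v_*+t/\mu_n,\qquad w_0=(1,v_0)=[f_0,G_0],\qquad\kappa=G_0/f_0,\qquad\sigma=\frac{t\tau}{20T}.$$
These values of $f_0$, $\kappa$, $\sigma$ replace those of Section 4. We define $\hat f$, $z$, $\zeta$ from them as in (4.2).

Convexity of $h$ between $v_*$ and $v_*+T/\mu_n$ gives $D-h(w_0)\ge t\tau\bar\lambda/(4T)$. By (1.3) and (5.1),
$$\mathcal LG(w_0)=-c_n\big(D-h(w_0)\big)\le-2\sigma. \tag{5.2}$$
Since $1+t\le\mu_nv_0\le2T$, we have $f_0\ge1/2$ and $t\le\kappa/c_n\le3T$. Lemma 5.2 (i) and (2.2) then give
$$p_n(w_0)\le K/n^2,\qquad p_1\le(G-2\kappa\hat f)_++K\hat f/n^2\quad\text{on } C. \tag{5.3}$$
We also note that
$$\kappa h(w_0)-Q(w_0)=(\kappa+c_n)\sum_ip_i(w_0)\,(\mu_i-1/v_0)^2\ge0. \tag{5.4}$$

**Step 2: the drift beyond the barrier.** Assume that $G\ge\kappa\hat f$. Then
$$w=(1-z)w_0+[f-\hat f,\,G-\kappa\hat f],$$
and both terms lie in $C$. Superadditivity of $Q$, the inequality $Q\ge G$ and (5.2) give
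$$\mathcal LG\le-2\sigma+zQ(w_0)-(G-\kappa\hat f).$$

If in addition $f\le f_0$, the second term lies on the edge $f=0$, where $h$ and $p_n$ vanish. Subadditivity gives $h\le(1-z)h(w_0)$ and $p_n\le(1-z)p_n(w_0)$. By (2.3) and (5.3),
$$D-h\ge zh(w_0),\qquad\sum_ia_i\nu_i^2p_i\le D\nu_np_n\le Kf. \tag{5.5}$$
Let $k\in[1,2]$. By (4.2), (5.4) and (5.5), $k\kappa\,\mathcal L\zeta\ge(z-\sigma)Q(w_0)-K/n$. This inequality is trivial when $f>f_0$. As $Q(w_0)\le1$, we conclude that for large $n$
$$\mathcal LG-k\kappa\,\mathcal L\zeta\le-\sigma/2-(G-\kappa\hat f)\qquad\text{whenever } G\ge\kappa\hat f. \tag{5.6}$$

**Step 3: the test function.** Set
$$y=\frac G{\kappa\zeta},\qquad\chi(y)=\min\Big(1,\frac{(y-1-\sigma)_+}\sigma\Big)^2,\qquad\Theta(y)=\int_0^y\chi,\qquad\psi=\kappa\zeta\,\Theta(y).$$
Where $\chi(y)>0$, we have $G\ge\kappa\hat f$ by (4.2). There $k=y-\Theta(y)/\chi(y)$ lies in $[1,2]$, because $y\chi(y)-\Theta(y)=\int_0^yx\chi'(x)\,dx$. Differentiation gives
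$$\mathcal L\psi=\chi(y)\big(\mathcal LG-k\kappa\,\mathcal L\zeta\big)+\frac{\chi'(y)}{\kappa\zeta}\sum_ia_ip_i(\omega_i-\kappa y\zeta'\nu_i)^2 .$$

Where $\chi'(y)\ne0$, we have $\kappa\hat f\le G\le2\kappa\hat f$. The last sum is then at most $K\hat f/n^2$, by (2.3), (5.3) and (5.5). Since $\chi'\le2\sqrt\chi/\sigma$, the second term of $\mathcal L\psi$ is at most
$$\frac{K\sqrt\chi}n\le\frac{\sigma\chi}2+\frac K{n^2}.$$
With (5.6), we obtain $\mathcal L\psi\le-\chi(y)(G-\kappa\hat f)+K/n^2$. Now $\chi(y)=1$ when $G\ge(1+2\sigma)\kappa\hat f$. Lemma 1.1 therefore yields
$$\big\langle\big(G-(1+2\sigma)\kappa\hat f\big)_+\big\rangle\le K/n^2. \tag{5.7}$$

By (5.3) and (5.7), $\langle p_1\rangle\le K/n^2$. As $\langle v\rangle\ge1/\mu_n$, this gives $\langle p_1\rangle/\langle v\rangle=O(1/n)$.

Finally, (5.7) gives $\langle G\rangle\le(1+2\sigma)G_0+K/n^2$. From $v=(1-1/\mu_n)G+u/\mu_n$ we get
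$$\langle v\rangle\le(1+2\sigma)v_0+K/n^2\le(1+t)^2v_*+K/n^2 .$$
Since $v_*\ge1/\mu_n$ and $t$ is arbitrary, this and (3.2) show that $\langle v\rangle/v_*\to1$. ∎

## A. Appendix: Total positivity

In this appendix we prove Theorem 2.1. A kernel is called totally positive if all its minors, taken at increasing arguments, are non-negative. Compositions of such kernels are totally positive, since their minors are integrals of products of minors. This is the basic composition formula of [4].

Let $E_0,\dots,E_n$ be independent standard exponential variables, and let $T_j=E_0+\dots+E_j$. For $x\ge1$, set
$$R_j^x=\frac{xE_0+\sum_{i=1}^j\mu_iE_i}{T_j},\qquad0\le j\le n .$$
Then $R^x_0=x$ and $R_j^x=\mu_j+\beta_j(R_{j-1}^x-\mu_j)$. Here the variables $\beta_j=T_{j-1}/T_j$ are independent, with density $jb^{j-1}$ on $(0,1)$. For $x>1$, the sequence $(R^x_j)$ is thus a Markov chain with transition densities
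$$k_j(x',y)=\frac{j\,|y-\mu_j|^{j-1}}{|x'-\mu_j|^{j}}\;1\{y\text{ lies strictly between }\mu_j\text{ and }x'\}.$$
Almost surely the chain is not at $\mu_j$ before the $j$-th step.

Each $k_j$ is totally positive. The prefactor is a product of a positive function of $x'$ and a positive function of $y$, so it does not affect the signs of minors. The indicator is block diagonal. Its blocks are $1\{x'<y\}$ below $\mu_j$ and $1\{y<x'\}$ above $\mu_j$, and all their minors equal $0$ or $1$.

By composition, for $1<x_1<\dots<x_k$ and disjoint intervals $I_1<\dots<I_k$,
$$\det\big(P[R_n^{x_\alpha}\in I_\beta]\big)_{\alpha,\beta\le k}\ge0. \tag{A.1}$$
As $R_n^1$ has no atoms, (A.1) extends by continuity to $x_1=1$.

Now let $\xi$ be uniform on the standard simplex of $\mathbb R^n$, and let $R=\sum\mu_j\xi_j$. The density of $R$ is the B-spline of [3]. By (1.1), $E[\xi_i\mid R]=p_i(R,1)$. The vector $(E_1,\dots,E_i+E_0,\dots,E_n)/T_n$ has density $n\xi_i$ with respect to the law of $\xi$. Therefore
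$$P[R_n^{\mu_i}\in I]=n\,E\big[p_i(R,1)\,1\{R\in I\}\big].$$
Take $x_\alpha=\mu_{i_\alpha}$ in (A.1), divide column $\beta$ by $nP[R\in I_\beta]$, and shrink $I_\beta$ to $r_\beta$. Since the $p_i$ are continuous, Theorem 2.1 follows. ∎

## B. Appendix: Proof of Lemma 5.2

The proof compares the $p_i$ with Kraichnan's equilibrium spectrum [5].

By homogeneity and continuity, we may consider an interior point $w$ with $v=1$. Let $\mathcal V(w)$ be the $(n-2)$-dimensional volume of $\mathbb S_w$. It is homogeneous of degree $n-2$, and it is log-concave by the Brunn-Minkowski inequality. Choose a linear form $\Lambda$ that is a supergradient of $\log\mathcal V$ at $w$. Homogeneity forces $\Lambda(w)=n-2$. Put $S_i=\Lambda(e_i)/n$.

The set $\{s\in\mathbb S_w:s_i\ge t\}$ is a translate of $\mathbb S_{w-te_i}$. Hence $\mathcal V$ is non-decreasing in the direction $e_i$, so $S_i\ge0$. Moreover,
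$$p_i=\int_0^\infty\frac{\mathcal V(w-te_i)}{\mathcal V(w)}\,dt\le\frac1{nS_i}.$$
The numbers $\ell_i=1-nS_ip_i$ therefore lie in $[0,1]$, and they sum to $n-\Lambda(w)=2$. Finally, $e_i=\omega_ie_1+(1-\omega_i)e_n$ and $\sum(1-\omega_i)p_i=\rho$. So
$$S_i=\omega_iS_1+(1-\omega_i)S_n,\qquad(1-\rho)S_1+\rho S_n=1-2/n. \tag{B.1}$$

*Proof of (i).* By (B.1), $S_1$ and $S_n$ are at most $1/\tau$. Fix $\beta>0$ so small that $\int_0^1(\beta+x/\tau)^{-1}dx>2$. If $S_1\le\beta$, then
$$1=\sum_ip_i\ge\frac1n\sum_i\frac{1-\ell_i}{\beta+(1-\omega_i)/\tau}\ge\frac1n\sum_i\frac1{\beta+(1-\omega_i)/\tau}-\frac2{n\beta}.$$
By (5.1), this is impossible for large $n$. The same argument, with $\omega_i$ in place of $1-\omega_i$, excludes $S_n\le\beta$. Thus all $S_i$ exceed $\beta$, and $p_i\le1/(n\beta)$.

*Proof of (ii).* Let $\rho\le\rho_0=x^2$, where $0<x<1/16$. The $p_i$ with $1-\omega_i>x$ have sum at most $\rho/x\le1/2$. For large $n$ there are at most $2xn$ other indices. For each of them $S_i\ge S_1/2$, so $p_i\le2/(nS_1)$. Since $\sum p_i=1$, it follows that $S_1\le8x$.

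By (B.1), $\rho S_n\ge1-2/n-8x$. Using $S_i\ge(1-\omega_i)S_n$ and $f=\nu_n\rho$, we get
$$\nu_ip_i=\nu_n(1-\omega_i)p_i\le\frac f{n\rho S_n}\le\frac f{n-2-8xn}.$$
Multiplying by $\mu_i$ and summing over $i\ge2$ gives $h\le\bar\lambda f\,(n-1)/(n-2-8xn)$. This proves (ii) once $x$ is small enough. ∎
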